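\documentclass{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Parallel spinors on Weyl spaces of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-closed Weyl spin manifolds with weighted parallel spinors are studied for all signatures and weights. Apart from three exceptional families, they are shown to come locally from pseudo-Riemannian metrics with recurrent spinors. The signatures and weights in which each family exists are determined exactly. Local forms are found for the general case and for two of the families. Holonomy algebras with arbitrary admissible orthogonal part are constructed, and the weights compatible with the Einstein-Weyl equation are determined.
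\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with weighted parallel spinors on non-closed Weyl manifolds of arbitrary signature $(r,s)$ and dimension $n=r+s\geq3$.

In the Riemannian signature such spinors exist only on hyper-Hermitian four-manifolds, and their weight is zero \cite{Mo,Bu}. Meessen, Ort\'in and Palomo-Lozano \cite{MOP} treated the Lorentzian signature for one particular weight. Dikarev and Galaev \cite{DG} allowed all weights in that signature. They listed the holonomy algebras, gave a local form in Walker coordinates, and showed that the Einstein-Weyl equation fixes the weight. Their starting point is the classification of Lorentzian Weyl holonomy algebras \cite{Di}. For higher index no such classification is available, even for Levi-Civita connections.

Here the restriction on the signature is removed. We use no holonomy classification in the proof of the main theorem, and we do not assume simple connectivity. The tool is the first Bianchi identity, applied to all exterior forms bilinear in the parallel spinors at once. Individual forms were used in this way in \cite{MOP} and \cite{BM}.

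Sections \ref{s1} and \ref{s2} fix the notation, and Section \ref{s3} contains the curvature identities. In Section \ref{s4} we prove the main result, Theorem \ref{main}: the Faraday form vanishes on the orthogonal complement of the null distribution annihilating the spinor, with three exceptions. One of them occurs only in dimensions 3 and 4. The other two involve hypercomplex structures and require $s-r\equiv4\pmod 8$ and the weight $1-\frac n4$. The first of these two extends the examples of \cite{Mo,MOP}, while the second appears only from signature $(4,8)$ on. In Section \ref{s5} we introduce Kundt and Walker coordinates of higher rank. In Section \ref{s6} we find local forms and show that every case permitted by Theorem \ref{main} occurs. Section \ref{s7} concerns holonomy algebras, and Section \ref{s8} the Einstein-Weyl equation.

\section{Weyl connections and weighted spinors}\label{s1}

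Let $(M,c,\nabla)$ be a connected Weyl spin manifold of signature $(r,s)$. We may assume that $r\leq s$. A metric $g\in c$ identifies vectors with covectors and defines a 1-form $\theta$ by
$$\nabla_X=\nabla^g_X+\theta(X)\id+X\wedge\theta,\qquad (X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y.$$
Replacing $g$ by $e^{2u}g$ changes $\theta$ to $\theta-du$. The Faraday form is $F=d\theta$, and the structure is non-closed if $F\not\equiv0$. We define the endomorphism $f$ by $g(fX,Y)=F(X,Y)$. The curvature is $R=F\otimes\id+R_0$, where $R_0$ takes values in $\so(r,s)$. The symmetric part of the Ricci tensor is $\Ric^s$, and its $g$-trace is $\scal$.

Spinors are complex, and the Clifford relation is $XY+YX=2g(X,Y)$. On spinors of weight $w\in\R$, an element $b\id+A\in\co(r,s)$ acts as $wb+\rho(A)$, where $\rho(X\wedge Y)=\frac14(XY-YX)$. Hence
\begin{equation}\label{conn}
\nabla_X\psi=\nabla_X^g\psi+\tfrac12X\theta\psi+\left(w-\tfrac12\right)\theta(X)\psi ,
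\end{equation}
and a parallel spinor satisfies
\begin{equation}\label{int}
\rho(R_0(X,Y))\psi=-wF(X,Y)\psi .
\end{equation}
The weight is normalized as in \cite{Bu}. The parameter $w$ in the theorems of \cite{DG} corresponds to our $-4w$.

\section{Spinor modules and null subspaces}\label{s2}

We collect standard facts, see e.g. \cite{Ha}. Let $V=\R^{r,s}$, let $e_1,\dots,e_n$ be a basis of $V^\C$ with $g(e_a,e_b)=\delta_{ab}$, and let $\Delta$ be an irreducible module of the Clifford algebra $\C l\cong\Lambda V^\C$. For even $n$ we have $\Delta=\Delta^+\oplus\Delta^-$. A 2-form $F$ is identified with $\sum_{a<b}F_{ab}e_ae_b\in\C l$.

There is a non-degenerate bilinear form $\beta$ on $\Delta$ with $\beta(X\psi,\psi')=\pm\beta(\psi,X\psi')$. The map $\psi\otimes\psi'\mapsto\psi\,\beta(\psi',\cdot)$ identifies $\Delta\otimes\Delta$ with $\C l$ for even $n$, and with a simple ideal of $\C l$ for odd $n$. If $n=2m$, then $\Delta^\pm\otimes\Delta^\mp$ consists of forms of degrees congruent to $m+1$ modulo 2, and
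\begin{equation}\label{middle}
\Lambda^mV^\C\subset S^2\Delta^+\oplus S^2\Delta^- .
\end{equation}

There is an antilinear bijection $C$ of $\Delta$ that either commutes with all real vectors or anticommutes with all of them. It maps parallel spinors to parallel spinors. One can take $C^2=1$ if $s-r\equiv0,\pm1\pmod8$, and $C^2=-1$ if $s-r\equiv4\pmod 8$. It preserves $\Delta^\pm$ if $s-r\equiv0\pmod4$ and interchanges them if $s-r\equiv2\pmod4$.

We call a non-zero spinor $\psi$ {\it basic} if it lies in $\Delta^+$ or $\Delta^-$ when $n$ is even, and satisfies $C\psi=\psi$ when $s-r\equiv0,\pm1\pmod 8$. Every parallel spinor is a linear combination of basic parallel spinors, so it is enough to study these. Put
$$N_\psi=\{X\in V^\C\mid X\psi=0\},\qquad K_\psi=N_\psi\cap V .$$
Both subspaces are null (i.e., totally isotropic), and $K_\psi^\C=N_\psi\cap N_{C\psi}$. A parallel spinor defines a parallel distribution $K_\psi$.

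The stabilizer of a null subspace $K\subset V$ in $\co(r,s)$ is
$$\big(\R\id\oplus\mathfrak{gl}(K)\oplus\so(K^\bot/K)\big)\ltimes(K\wedge K^\bot).$$
The space $\Delta_K=\{\psi\mid K\psi=0\}$ is the spinor module of $K^\bot/K$. It is annihilated by $K\wedge K^\bot$, and an element $(b,L,A)$ of the first factor acts on it as
\begin{equation}\label{action}
wb+\tfrac12\tr L+\rho(A).
\end{equation}

\section{Curvature identities}\label{s3}

Fix a point of $M$. Let $\Sigma\subset\Delta$ be the space of solutions of \eqref{int} at this point, and suppose that $\Sigma\neq0$. This space is invariant under $C$ and under the projections to $\Delta^\pm$. The first lemma is essentially known, cf. \cite{Bu,MOP}.

\begin{lemma}\label{ricci}
Let $\kappa=2w+\frac{n-4}2$. For $\psi\in\Sigma$ and $X\in V$ we have
$$\Ric^s(X)\psi=\kappa\,(fX)\psi+XF\psi,\qquad \scal\cdot\,\psi=(2\kappa+n)F\psi .$$
\end{lemma}

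{\bf Proof.} The tensor $R^F(X,Y)=F(X,Y)\id+\frac12(Y\wedge fX-X\wedge fY)$ satisfies the first Bianchi identity. Hence $R'=R-R^F$ is a metric curvature tensor. Taking the traces of $R^F$, we see that $R'$ has Ricci tensor $\Ric^s$, and
\begin{equation}\label{traces}
\Ric=\Ric^s-\tfrac n2F,\qquad \sum_aR(X,e_a)e_a=\Ric^s(X)+\tfrac{4-n}2fX .
\end{equation}
As usual, $\sum_ae_a\rho(R'(X,e_a))=-\frac12\Ric^s(X)$. Since $\sum_ae_a(fe_a)=2F$, we also have
$$\sum_ae_a\rho(e_a\wedge fX)=\tfrac{n-1}2fX,\qquad \sum_ae_a\rho(X\wedge fe_a)=\tfrac32fX-XF .$$
Put $Y=e_a$ in \eqref{int}, multiply by $e_a$ and sum. This gives the first identity. The same contraction in $X$ gives the second. \qed

\medskip
For $\psi,\psi'\in\Sigma$ consider the tensors
$$U(\psi,\psi')=F\psi\otimes\psi'-\psi\otimes F\psi',\qquad T(\psi,\psi')=\sum_{a,b}F_{ab}\,e_a\psi\otimes e_b\psi' .$$
Clifford multiplication embeds $V^\C/N_\psi=(N_\psi^\bot)^*$ into $\Delta$. Consequently,
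\begin{equation}\label{Tzero}
T(\psi,\psi')=0\quad\Longleftrightarrow\quad F(N_\psi^\bot,N_{\psi'}^\bot)=0 .
\end{equation}
This equivalence is true for every complex 2-form in place of $F$. We write $\Lambda^k=\Lambda^kV^\C$, with $\Lambda^k=0$ unless $k\in\{0,\dots,n\}$.

\begin{lemma}\label{forms}
There are $\alpha\in\Lambda^{2-2w}$ and $\alpha'\in\Lambda^{n-2+2w}$ such that $U(\psi,\psi')=\alpha+\alpha'$ and $T(\psi,\psi')=\pm\alpha\pm\alpha'$.
\end{lemma}

{\bf Proof.} Write $\Phi=\psi\otimes\psi'=\sum\Phi_k$ with $\Phi_k\in\Lambda^k$. By \eqref{int}, $R_0(X,Y)\Phi_k=-2wF(X,Y)\Phi_k$. Regarding $\Phi_k$ as a covariant tensor, we get $R(X,Y)\Phi_k=-(2w+k)F(X,Y)\Phi_k$. The first Bianchi identity implies $\sum e^a\wedge e^b\wedge R(e_a,e_b)\Phi_k=0$. The same reasoning applies to the Hodge dual of $\Phi_k$. Thus
\begin{equation}\label{wedge}
(2w+k)\,F\wedge\Phi_k=0,\qquad (2w+n-k)\,\iota_F\Phi_k=0,
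\end{equation}
where $\iota_F=\sum_{a<b}F_{ab}\iota_{e_a}\iota_{e_b}$. So $\alpha=2F\wedge\Phi$ and $\alpha'=2\iota_F\Phi$ have the stated degrees.

The formulas $X\Phi_k=X\wedge\Phi_k+\iota_X\Phi_k$ and $\Phi_kX=(-1)^k(X\wedge\Phi_k-\iota_X\Phi_k)$ give
$$F\Phi_k+\Phi_kF=2(F\wedge\Phi_k+\iota_F\Phi_k),\qquad \sum_{a,b}F_{ab}\,e_a\Phi_ke_b=2(-1)^k(F\wedge\Phi_k-\iota_F\Phi_k).$$
Summed over $k$, the left-hand sides are $U(\psi,\psi')$ and $\pm T(\psi,\psi')$. \qed

\begin{lemma}\label{key}
Suppose that $(r,s,w)$ is neither $(1,2,-\frac12)$ nor $(2,2,-1)$. Then $F$ acts on $\Sigma$ as a real scalar. If $n=2m$ and $w=1-\frac n4$, then $T$ takes values in $\Lambda^m$. Otherwise $T=0$.
\end{lemma}

{\bf Proof.} The form $F$ acts on $\Sigma$ as a scalar exactly when $U=0$. This scalar is real, since $F$ commutes with $C$. If $w\neq1-\frac n2$, then $2\kappa+n\neq0$, and Lemma \ref{ricci} gives $U=0$.

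Let $w=1-\frac n2$. By Lemma \ref{forms}, $U(\psi,\psi')\in\Lambda^0\oplus\Lambda^n$. It therefore acts as a scalar on $\Delta$ if $n$ is odd, and on each of $\Delta^\pm$ if $n$ is even. Its rank is at most 2, and for $n\geq5$ these modules have dimension at least 4. Hence $U=0$ for $n\geq5$. If $r=0$, then $\rho(R_0(X,Y))$ has imaginary spectrum, and \eqref{int} with $w\neq0$ gives $F=0$. In signature $(1,3)$, the space $\Sigma$ meets both $\Delta^+$ and $\Delta^-$. For $\psi,\psi'$ of opposite chirality, $U(\psi,\psi')$ is an odd form, so it is zero. Again $F$ is a scalar on $\Sigma$.

Now $\alpha+\alpha'=0$. Both forms vanish unless their degrees are the same integer. This happens only if $w=1-\frac n4$ and $n=2m$, and then the degree is $m$. \qed

\section{Weighted parallel spinors and the Faraday form}\label{s4}

We can now prove the main result. By a hypercomplex structure on a vector bundle we mean complex structures $I_1,I_2,I_3$ with $I_3=I_1I_2=-I_2I_1$.

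\begin{theorem}\label{main}
Let $(M,c,\nabla)$ be a connected non-closed Weyl spin manifold of signature $(r,s)$, $r\leq s$, $n\geq3$. Let $\psi$ be a basic parallel spinor of weight $w$, and let $K=K_\psi$. Then either
\begin{itemize}
\item[\rm I.] $F$ vanishes on $K^\bot$, and in particular $K\neq0$,
\end{itemize}
or $F|_{K^\bot}\not\equiv0$ and $\psi$ is of one of the following types:
\begin{itemize}
\item[\rm II.] $s=r+4$, $w=1-\frac n4$, and $K$ has rank $r$; in this case put $P=K^\bot$;
\item[\rm III.] $s-r\equiv4\pmod 8$, $r\geq4$, $w=1-\frac n4$, and $K$ is properly contained in a parallel null distribution $P$ determined by $\psi$;
\item[\rm IV.] $(r,s,w)$ is $(1,2,-\frac12)$ or $(2,2,-1)$, and $K$ has rank $r$.
\end{itemize}
For types {\rm II} and {\rm III}, the bundle $K^\bot/P^\bot$ carries a parallel hypercomplex structure, and $F|_{K^\bot}$ descends to a 2-form on this bundle invariant under $I_1,I_2,I_3$.

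Type {\rm I} occurs for all $r\geq1$ and all $w$. Each of the other types occurs for all the listed values of $(r,s,w)$.
\end{theorem}

{\bf Proof.} Existence is shown by Examples \ref{exI}--\ref{exIII} below. In signatures $(1,2)$ and $(2,2)$ a basic spinor is real and pure, so $K$ has rank $r$. We may thus exclude the two triples in IV and use Lemma \ref{key}.

Put $\psi'=C\psi$. The complexification of $K^\bot$ is $N_\psi^\bot+N_{\psi'}^\bot$. The tensors $T(\psi,\psi)$ and $T(\psi',\psi')$ are skew-symmetric, so they vanish by Lemma \ref{key} and \eqref{middle}. By \eqref{Tzero}, $\psi$ is of type I exactly when $T:=T(\psi,\psi')$ vanishes everywhere. This is the case if $n$ is odd, if $w\neq1-\frac n4$, or if $\psi'=\psi$. By \eqref{middle}, it is also the case if $\psi$ and $\psi'$ have opposite chirality.

It remains to consider $s-r\equiv4\pmod8$, $n=2m$, $w=1-\frac n4$. Here $C^2=-1$, the tensor $T\in\Lambda^m$ is symmetric, and we assume that $T\not\equiv0$.

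\smallskip
{\it The hypercomplex structure.} At a point of $M$, let
$$E=N_\psi\psi'\cap N_{\psi'}\psi\subset\Delta .$$
Choose a basis $\phi_i$ of $E$ and vectors $u_i,u_i'\in V^\C$ such that
\begin{equation}\label{uu}
u_i\psi=0,\qquad u_i'\psi'=0,\qquad u_i\psi'=u_i'\psi=\phi_i .
\end{equation}
These vectors are unique modulo $K^\C$. They are linearly independent modulo $K^\C$, as one sees by applying a linear relation to $\psi$ and to $\psi'$. They are orthogonal to $K$, since $N_\psi$ and $N_{\psi'}$ are null.

If a pair $(u,u')$ satisfies $u\psi=u'\psi'=0$ and $u\psi'=u'\psi$, then applying $C$ shows that $(\bar u',-\bar u)$ is also such a pair. Hence $K^\C$ and the vectors $u_i,u'_i$ span the complexification of a real subspace $P$ with $K\subset P\subset K^\bot$. For the same reason the operators
$$I_1u_i=\sqrt{-1}\,u_i,\quad I_1u_i'=-\sqrt{-1}\,u_i',\qquad I_2u_i=u_i',\quad I_2u_i'=-u_i$$
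are real. They define a hypercomplex structure on $P/K$ and on its dual $K^\bot/P^\bot$. All these objects depend only on $\psi$, so they are parallel.

\smallskip
{\it The form $F$.} By \eqref{Tzero}, $F$ lies in $N_\psi\wedge V^\C$ and in $N_{\psi'}\wedge V^\C$. The first inclusion gives $T\in\Delta\otimes N_\psi\psi'$, and the second gives $T\in N_{\psi'}\psi\otimes\Delta$. Since $T$ is symmetric,
$$T=\sum t^{ij}\phi_i\otimes\phi_j,\qquad t^{ij}=t^{ji}.$$
In particular $E\neq0$ and $P\neq K$. The 2-form $F'=\sum t^{ij}(u_i'\otimes u_j-u_j\otimes u_i')$ produces the same tensors $T(\psi,\psi)$, $T(\psi,\psi')$, $T(\psi',\psi')$ as $F$ does. By \eqref{Tzero}, $F=F'$ on $K^\bot$. The form $F'$ belongs to $\Lambda^2P^\C$, and its image in $\Lambda^2(P/K)^\C$ is invariant under $I_1$ and $I_2$. This proves the assertion about $F|_{K^\bot}$.

\smallskip
{\it The metric on $P$.} We have $g(u_i,u_j)=g(u'_i,u'_j)=0$. Put $\omega_{ij}=2g(u_i,u'_j)$. By \eqref{uu},
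$$u_iu_j\psi'=u_iu_j'\psi=\omega_{ij}\psi ,$$
so $\omega$ is skew-symmetric. Multiply this equality by $u'_k$ and move $u_k'$ to the right in the first expression. We obtain
$$\omega_{ij}\phi_k+\omega_{jk}\phi_i+\omega_{ki}\phi_j=0 .$$
Thus either $\omega=0$, or $\dim E=2$ and $\omega$ is non-degenerate. In the first case $P$ is null and $r\geq\dim P\geq4$. This is type III.

In the second case the span $W$ of $u_1,u_2,u_1',u_2'$ is non-degenerate. Write $\Delta=\Delta_W\otimes\Delta'$, where $W$ acts on the first factor, and $X\in W^\bot$ acts as the chirality operator of $\Delta_W$ tensored with $X$. Since $u_1\psi=u_2\psi=0$, we have $\psi=a\otimes\sigma$ for a half-spinor $a$, say $a\in\Delta_W^+$. Then $\phi_i=u_i'a\otimes\sigma$. The relation $u_1'\phi_2=\omega_{21}\psi'$ gives $\psi'=a'\otimes\sigma$.

At a point where $T\neq0$ we get $T=\tau\otimes\sigma\otimes\sigma$ with $0\neq\tau\in S^2\Delta_W^-$. Every $T\in\Lambda^m$ satisfies $\sum_ce_cTe_c=0$, that is, $\sum_c(e_c\otimes e_c)T=0$. Take the basis adapted to $W\oplus W^\bot$. The component of this equation in $\Delta_W^-\otimes\Delta_W^-\otimes\Delta'\otimes\Delta'$ gives
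$$\sum_{e_c\in W^\bot}e_c\sigma\otimes e_c\sigma=0 .$$
As in \eqref{Tzero}, this means that the orthogonal complement of $N_\sigma$ in $W^\bot$ is null. Hence $\dim N_\sigma=m-2$. But $N_\sigma$ annihilates both $\psi$ and $\psi'$, so $\dim K\geq m-2$. It follows that $P=K^\bot$. The space $K^\bot/K$ has dimension 4, and the congruence $s-r\equiv4\pmod 8$ forces it to be definite. This is type II. \qed

\begin{cor}
A non-closed Weyl manifold with a non-zero parallel spinor of weight $w$ has a non-zero parallel null distribution, unless $(r,s,w)=(0,4,0)$.
\end{cor}

Lemma \ref{key} and \eqref{Tzero} may also be applied to all parallel spinors together. This gives the following.

\begin{cor}\label{cordim}
Let $n\geq5$, and suppose that $n$ is odd or $w\neq1-\frac n4$. On a non-closed Weyl manifold, all parallel spinors of weight $w$ are annihilated by a common non-zero real tangent vector at each point. Their space has dimension at most $2^{[n/2]-1}$.
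\end{cor}

\section{Kundt and Walker coordinates of higher rank}\label{s5}

The next proposition extends the coordinates used in \cite{DG,MOP} for null lines. Repeated indices are summed, and products of 1-forms are symmetric.

\begin{prop}\label{coord}
Let $K$ be a parallel null distribution of rank $k$ with $F(K,K^\bot)=0$. Near each point there are coordinates $y_a,z^i,x^a$, $1\leq a\leq k$, and a metric $g\in c$ such that the fields $p^a=\partial_{y_a}$ span $K$ and
\begin{equation}\label{metric}
g=2dx^a\,(dy_a+2y_a\vartheta+B_a)+h+H_{ab}dx^adx^b,\qquad \theta=\vartheta+\theta_adx^a .
\end{equation}
Here $h=h_{ij}dz^idz^j$, $\vartheta=\vartheta_idz^i$ and $B_a=B_{ai}dz^i$ do not depend on $y$. If $F$ vanishes on $K^\bot$, one can take $\vartheta=0$, so that $g$ is a Walker metric. Conversely, $K$ is parallel for every structure \eqref{metric}.
\end{prop}

{\bf Proof.} The distributions $K$ and $K^\bot$ are integrable. By the Poincar\'e lemma along the leaves, we can choose $g$ with $\theta|_K=0$, and even with $\theta|_{K^\bot}=0$ if $F|_{K^\bot}=0$. Let $x^a$ be any independent first integrals of $K^\bot$, and let $p^a=\grad x^a$. Then
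\begin{equation}\label{lie}
\tfrac12\mathcal L_{p^a}g=\nabla^gdx^a=\nabla dx^a+2\theta\,dx^a .
\end{equation}
The tensors $\nabla dx^a$ are symmetric. Therefore $K$ is parallel exactly when they have the form $-\Gamma^a_{bc}dx^bdx^c$. In that case \eqref{lie} gives $\nabla^g_{p^b}p^a=0$, so the fields $p^a$ commute. In coordinates with $p^a=\partial_{y_a}$ we have
$$g=2dx^a(dy_a+A_a)+h+H_{ab}dx^adx^b,\qquad A_a=A_{ai}dz^i .$$
By \eqref{lie}, the condition on $\nabla dx^a$ is equivalent to $\partial_{y_a}h=0$ and $\partial_{y_a}A_b=2\delta^a_b\vartheta$, and then
\begin{equation}\label{Gamma}
\Gamma^a_{bc}=\theta_b\delta^a_c+\theta_c\delta^a_b-\tfrac12\partial_{y_a}H_{bc}.
\end{equation}
Finally, $F(K,K^\bot)=0$ means that $\vartheta$ does not depend on $y$. \qed

\medskip
Let $\nabla^\E$ be the induced connection on $\E=K^\bot/K$. The connection $D=\nabla^\E-\theta\otimes\id$ preserves $h$. Let $d_z$ denote the differential in the variables $z^i$. The Koszul formula shows that $D_{p^a}\partial_{z^i}=0$, that $D+\vartheta\otimes\id$ is the Weyl connection of $(h,\vartheta)$ in the $z$-directions, and that
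\begin{equation}\label{Dx}
h(D_{\partial_{x^a}}\partial_{z^i},\partial_{z^j})=h(S_a\partial_{z^i},\partial_{z^j})+y_a\,d_z\vartheta(\partial_{z^i},\partial_{z^j}),
\end{equation}
where
$$h(S_a\cdot,\cdot)=\tfrac12\left(\partial_{x^a}h+d_zB_a+2\vartheta\wedge B_a\right).$$

Complete the fields $p^a$ to a Witt frame. In this frame the connection form is $\theta\id+A$ with $A$ skew-symmetric. Its trace on $TM/K^\bot$ is $\Gamma^a_{ab}dx^b$. By \eqref{Gamma},
$$\tr A|_K=k\theta-\Gamma^a_{ab}dx^b=k\vartheta+\left(\tfrac12\partial_{y_a}H_{ab}-\theta_b\right)dx^b .$$
The frame identifies a spinor field $\psi$ annihilated by $K$ with a spinor field $\psi_0$ of $(\E,h)$. By \eqref{action}, $\psi$ is parallel of weight $w$ if and only if
\begin{equation}\label{spin}
D\psi_0+\Big(\big(w+\tfrac k2\big)\vartheta+\tfrac14\big(\partial_{y_a}H_{ab}-(2-4w)\theta_b\big)dx^b\Big)\otimes\psi_0=0 .
\end{equation}

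\section{Local structure of Weyl manifolds with parallel spinors}\label{s6}

We go through the types of Theorem \ref{main}. The converse statements refer to contractible coordinate domains.

\begin{theorem}\label{locI}
A Weyl structure with a parallel spinor of type {\rm I} and weight $w$ is locally given by \eqref{metric} with $k\geq1$ and $\vartheta=0$, where
$$D\psi_0=\phi_adx^a\otimes\psi_0,\qquad (2-4w)\theta_b=\partial_{y_a}H_{ab}+4\phi_b$$
for a nowhere zero spinor field $\psi_0$ of $\E$ and real functions $\phi_a(x,z)$. If $h$ is definite, one can take $\phi_a=0$. Conversely, every non-closed structure of this form has a parallel spinor of type {\rm I} and weight $w$.
\end{theorem}

{\bf Proof.} Both directions follow from Proposition \ref{coord} and \eqref{spin}. The functions $\phi_a$ do not depend on $y$, since neither $\psi_0$ nor the coefficients of $D$ do. If $h$ is definite, then $D$ is unitary and $\phi_adx^a=d\ln|\psi_0|$. Thus $|\psi_0|$ is a function of $x$. By \eqref{action}, another choice of the first integrals $x^a$ multiplies $|\psi_0|$ by $|J|^{-1/2}$, where $J$ is the Jacobian. We may therefore arrange that $|\psi_0|=1$. \qed

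\medskip
The first equation in Theorem \ref{locI} involves only $h$ and $B_a$. For $w\neq\frac12$ the functions $H_{ab}$ are arbitrary. The next statement reduces type I to metrics with recurrent spinors, which were studied in \cite{G2}.

\begin{cor}\label{rec}
If $\psi$ is of type {\rm I}, then locally there is $g\in c$ with $\theta\psi=0$ and $\nabla^g\psi=(\frac12-w)\,\theta\otimes\psi$.

Conversely, let a metric $g$ have a nowhere zero spinor field with $\nabla^g\psi=\alpha\otimes\psi$, where $\alpha$ is real. Then for each $w\neq\frac12$ the class $[g]$ locally carries a Weyl connection with a non-zero parallel spinor of weight $w$ and with $(\frac12-w)F=d\alpha$. If $\alpha=0$, then every section $\theta$ of $K_\psi$ makes $\psi$ parallel of weight $\frac12$.
\end{cor}

{\bf Proof.} The first and last assertions follow from Proposition \ref{coord} and \eqref{conn}. For the second, contract $\rho(R^g(X,Y))\psi=d\alpha(X,Y)\psi$ as in Lemma \ref{ricci}. This gives $\Ric^g(X)+2\iota_Xd\alpha\in K_\psi$. Hence $\Ric^g+2d\alpha$ vanishes on $K_\psi^\bot$, and so does its skew-symmetric part. The distribution $K_\psi^\bot$ is parallel. After rescaling $\psi$ locally we may thus assume that $\alpha|_{K_\psi^\bot}=0$, i.e., $\alpha\psi=0$. Now put $\theta=\alpha/(\frac12-w)$ in \eqref{conn}. \qed

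\begin{ex}\label{exI}
Let $h$ be a constant metric of signature $(r-1,s-1)$, and let
$$g=2dx\,dy+h+(1-2w)y^2(dx)^2,\qquad\theta=y\,dx .$$
By \eqref{spin}, all constant spinors annihilated by $\partial_y$ are parallel of weight $w$. The basic ones are of type I, and the bound in Corollary \ref{cordim} is attained.
\end{ex}

Recall that the Obata connection of a hyper-Hermitian four-manifold is a Weyl connection.

\begin{theorem}\label{locII}
A Weyl structure with a parallel spinor of type {\rm II} is locally given by \eqref{metric} with $k=r$ and the following data. For each $x$, the metric $h$ is hyper-Hermitian with respect to complex structures $I_1,I_2,I_3$ depending on $(x,z)$, the Weyl connection of $(h,\vartheta)$ is the Obata connection, and
$$\partial_{x^a}I_j+[S_a,I_j]=0,\qquad 2(r+1)\theta_b=\partial_{y_a}H_{ab}.$$
Conversely, such data define a structure with a parallel spinor of weight $-\frac r2$, which is of type {\rm II} if $d_z\vartheta\not\equiv0$.
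\end{theorem}

{\bf Proof.} By Theorem \ref{main}, $F(K,K^\bot)=0$ and $w=-\frac r2$. Hence Proposition \ref{coord} applies, and the term with $\vartheta$ in \eqref{spin} disappears. As in Theorem \ref{locI}, we may assume that $|\psi_0|=1$. Then \eqref{spin} splits into the equation for $\theta_b$ and the equation $D\psi_0=0$.

On a Euclidean bundle of rank 4, a non-zero parallel half-spinor exists locally if and only if a parallel orthogonal hypercomplex structure does. In the $y$-directions, $DI_j=0$ says that $I_j$ does not depend on $y$. In the $z$-directions it says that $(h,\vartheta)$ gives the Obata connection. In that case the argument for \eqref{wedge} shows that the wedge products of $d_z\vartheta$ with the three K\"ahler forms vanish. So $d_z\vartheta$ has the opposite duality and commutes with each $I_j$. By \eqref{Dx}, the equation in the $x$-directions is the stated one. Finally, $F|_{K^\bot}=d_z\vartheta$. \qed

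\begin{ex}\label{exII}
We use a hyper-Hermitian surface from the family described in \cite{BM}. On $\C^2$ put
$$\eta^1=dt_1,\qquad \eta^2=e^{t_1t_2}dt_2,\qquad\gamma=-t_2\,dt_1 .$$
Then $d\eta^j=-\gamma\wedge\eta^j$, so the scalar connection form $\gamma$ defines a torsion-free connection. It preserves the conformal class of $h=|\eta^1|^2+|\eta^2|^2$ and the right multiplications by quaternions on $\C^2=\mathbb H$. Here $\vartheta=\operatorname{Re}\gamma$ is not closed. With $B_a=0$, $H_{ab}=0$ and $\theta_a=0$, Theorem \ref{locII} gives type II in each signature $(r,r+4)$.
\end{ex}

Weyl connections preserving null 2-planes in dimension 4 were considered in \cite{GHN}. Type IV is covered by the following description.

\begin{theorem}\label{locIV}
Let $(r,s,w)$ be $(1,2,-\frac12)$ or $(2,2,-1)$. Locally, a Weyl structure has a non-zero parallel spinor of weight $w$ if and only if it has a non-zero parallel form $\Phi=\eta^1\wedge\dots\wedge\eta^r$, where the 1-forms $\eta^a$ span a null subspace. For any conformal class and any nowhere zero closed form $\Phi$ of this kind, there is exactly one Weyl connection with $\nabla\Phi=0$.
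\end{theorem}

{\bf Proof.} By \eqref{action} with $w=-\frac r2$, a basic spinor $\psi$ has the same annihilator $\g\subset\co(r,s)$ as the $r$-form dual to $\Lambda^rK_\psi$. This proves the first assertion. The dimension of $\g$ is 2 for $n=3$ and 5 for $n=4$.

Suppose that $\tau(X)\id+X\wedge\tau\in\g$ for all $X$. These maps preserve $K_\psi$, so $\tau\in K_\psi$. They act on $\psi$ as $(w-\frac12)\tau(X)$, so $\tau=0$. Thus the first prolongation of $\g$ is zero. The intrinsic torsion of $(c,\Phi)$ therefore lies in a space of dimension $9-6=3$, respectively $24-20=4$. The form $d\Phi$ is its image under the linear map induced by inserting a torsion tensor into $\Phi$ and alternating. This map is onto $\Lambda^{r+1}V^*$, because every $(r+1)$-form lies in the ideal generated by the $\eta^a$ when $n=4$, and trivially when $r=1$. The dimensions agree, so the intrinsic torsion vanishes exactly when $d\Phi=0$. \qed

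\begin{ex}\label{exIV}
Consider the two structures
\begin{align*}
g&=2dx^1dy_1+e^{2y_1z}(dz)^2,& \theta&=-z\,dy_1;\\
g&=2dx^1dy_1+2e^{2y_1y_2}dx^2dy_2,& \theta&=-y_2\,dy_1.
\end{align*}
In both cases the forms $dx^a$ are parallel, and $F$ does not vanish on their common kernel. These structures have parallel spinors of type IV.
\end{ex}

For type III, the form $F$ vanishes on $P^\bot$. Proposition \ref{coord} applied to $P$ gives a Walker metric with $\theta\in P$. We do not obtain a complete local form for this type, but we construct examples by a variant of the Riemann extension \cite{PW}.

Let $Q$ be a manifold with a coframe $\eta^1,\dots,\eta^l$ and a torsion-free connection, $d\eta^a=-\Gamma^a_b\wedge\eta^b$. Let $W$ be a Euclidean space, and let $\Omega=\theta\id+\Omega_0$ be a $\co(W)$-valued 1-form on $Q$ with curvature $\frac12\Omega_{ab}\eta^a\wedge\eta^b$. On $M=Q\times W\times\R^l$ put
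$$\zeta=dz+\Omega z,\qquad \xi_a=dy_a+2y_a\theta-y_b\Gamma^b_a,\qquad g=2\eta^a\xi_a+|\zeta|^2 .$$
Let $q_a$ and $p^a$ be the frame vectors dual to $\eta^a$ and $\xi_a$, and let $P_0$ be the span of the $p^a$. The Weyl connection of $(g,\theta)$ has the connection form
$$\operatorname{diag}(\Gamma,\ \Omega,\ 2\theta-\Gamma^t)+\mu_a\wedge p^a+\nu,\qquad \mu_a=\tfrac12(\Omega_{ab}z)\,\eta^b,$$
where $\nu$ takes values in $\Lambda^2P_0$. Indeed, the structure equations for $\eta^a$ and $\zeta$ hold by construction. In the equation for $\xi_a$ there remain the term $\frac12\langle\Omega_{ab}z,\zeta\rangle\wedge\eta^b$ and a combination of the forms $\eta^b\wedge\eta^c$. Both can be cancelled by $\nu_{ab}\wedge\eta^b$ with $\nu_{ab}=-\nu_{ba}$.

Consider a constant spinor $\psi=q_a\sigma^a$ with $\sigma^a\in\Delta_{P_0}$. It satisfies $p^a\psi=2\sigma^a$, so it is annihilated by $\nu$. By \eqref{action}, it is parallel of weight $w$ provided that
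\begin{equation}\label{ext}
\Big(\big(w-1+\tfrac l2\big)\theta-\tfrac12\tr\Gamma+\Gamma\otimes1+1\otimes\rho(\Omega_0)\Big)(q_a\otimes\sigma^a)=0,\qquad (\Omega_{ab}z)\,\sigma^a=0 .
\end{equation}
Note that $F\in\Lambda^2P_0$, so $f^2=0$. This excludes type II, for which $f$ induces a non-zero skew-symmetric endomorphism of a Euclidean space at some point.

\begin{ex}\label{exIII}
Let $Q=\C^2\times\R^j$, with the connection of Example \ref{exII} on $\C^2$ and the flat one on $\R^j$. Let $W=\C^d$ with $d\equiv2\pmod4$, and let $\Omega=-\frac2d\gamma$. The signature is $(4+j,4+j+2d)$, and all signatures listed for type III arise in this way.

Let $\sigma\in\Delta_{P_0}$ be a non-zero spinor annihilated by $W^{1,0}$. Let $v_1,v_2$ be the complex combinations of the $q_a$ of type $(1,0)$ dual to the forms $\eta^1,\eta^2$ of Example \ref{exII}. We have
$$\Gamma v_i=\gamma v_i,\qquad \tr\Gamma=4\operatorname{Re}\gamma,\qquad \rho(\Omega_0)\sigma=-\sqrt{-1}\operatorname{Im}\gamma\cdot\sigma .$$
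So the spinors $v_i\sigma$ satisfy the first equation in \eqref{ext} with $w=-1-\frac{j+d}2=1-\frac n4$. They satisfy the second, because $d\gamma$ has type $(2,0)$ and hence $d\Omega(v_i,\cdot)z\in W^{1,0}$.

As $d$ is even, $\sigma$ and $C\sigma$ have the same chirality. Thus $\psi=v_1\sigma+C(v_2\sigma)$ is a basic parallel spinor, and $C\psi=C(v_1\sigma)-v_2\sigma$. The form $F$ is the real part of a nowhere zero multiple of $\eta^1\wedge\eta^2$. Therefore $T(\psi,C\psi)$ is a combination of the independent tensors $\sigma\otimes\sigma$ and $C\sigma\otimes C\sigma$ with non-zero coefficients. So $\psi$ is of type III.
\end{ex}

The manifolds in Example \ref{exIII} carry further parallel spinors of the same weight. The next example shows that type III cannot always be avoided by choosing another spinor.

\begin{ex}
Let $Q$ be a non-closed hyper-Hermitian four-manifold, with an orthonormal coframe in which $I_1,I_2,I_3$ are constant. Its Obata connection is $\Gamma=\vartheta\id+\Gamma_0$, where $\Gamma_0$ takes values in the algebra $\mathfrak{sp}(1)$ commuting with the $I_j$. The half-spinors annihilated by $\mathfrak{sp}(1)$ are parallel of weight 0 on $Q$. Real 2-forms have imaginary spectrum on them, so Lemma \ref{ricci} gives $\Ric^s=0$. By \eqref{traces}, $\sum_aR^Q(X,e_a)e_a=0$.

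Take $W=\R^4$ and $\Omega=-\Gamma^t$, so that the signature is $(4,8)$. Put $\sigma^a=e_a\epsilon$, where $e_a$ is the standard basis of $W$, and $\epsilon$ runs over the 2-dimensional subspace of $\Delta_{P_0}$ annihilated by $\mathfrak{sp}(1)$. The first equation in \eqref{ext} holds with $w=-2$. For $u,v\in W$, the spinor $uv\epsilon$ depends linearly on the four numbers $\langle Iu,v\rangle$, $I\in\{\id,I_1,I_2,I_3\}$. The second equation thus follows from
$$\sum_a\langle I\Omega_{ab}z,e_a\rangle=-\Big\langle Iz,\sum_aR^Q(e_a,e_b)e_a\Big\rangle=0 .$$
We get a $C$-invariant 2-dimensional space of parallel spinors. On it, $T$ is a non-zero multiple of the tensor $T$ of $Q$, which does not vanish identically by \eqref{Tzero}. So these spinors are of type III.

Suppose now that $Q$ has holonomy algebra $\mathfrak{gl}(1,\mathbb H)=\R\id\oplus\mathfrak{sp}(1)$. This algebra is known to occur as the holonomy of a torsion-free connection \cite{Br}. Write $\Delta=\bigoplus_i\Lambda^i\langle q_a\rangle\otimes\Delta_{P_0}$. The component of highest degree $i$ of a parallel spinor is annihilated by the holonomy algebra of $Q$. For $w=-2$, the identity acts on this component as $2(i-1)$, so $i=1$. The $\mathfrak{sp}(1)$-invariants in degree 1 form a 2-dimensional space. Hence all non-zero parallel spinors of weight $-2$ are of type III.
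\end{ex}

\section{Holonomy algebras}\label{s7}

Let $K\subset\R^{r,s}$ be a non-zero null subspace. Take a subalgebra $\h\subset\so(K^\bot/K)$ and a linear map $\chi:\h\to\R$ such that
$$\Delta(\h,\chi)=\{\psi\in\Delta_K\mid\rho(A)\psi=\chi(A)\psi\ \ \forall A\in\h\}\neq0 .$$
Define the Lie algebra
$$\g_K^{w,\h,\chi}=\left\{(b,L,A)\in\R\oplus\mathfrak{gl}(K)\oplus\h\ \middle|\ wb+\tfrac12\tr L+\chi(A)=0\right\}\ltimes(K\wedge K^\bot).$$
For $r=1$ we have $\chi=0$. These are the algebras of the main family in \cite[Th.~3]{DG}, where $\h$ has to be a Riemannian holonomy algebra. For $\dim K\geq2$ there is no such restriction. The same phenomenon for Levi-Civita connections was found in \cite{G1}.

\begin{theorem}\label{hol}
{\rm 1)} Suppose that $s-r\not\equiv4\pmod8$ or $w\neq1-\frac n4$. A basic spinor $\psi\in\Delta$ of weight $w$ is annihilated by the holonomy algebra $\g$ of some non-closed Weyl structure if and only if $K_\psi\neq0$. Each such $\g$ is contained in an algebra $\g^{w,\h,\chi}_{K}$, where $K=K_\psi$ and $\h$ is the projection of $\g$ to $\so(K^\bot/K)$.

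{\rm 2)} Let $w$ be arbitrary and $\dim K\geq2$. Then every $\g_K^{w,\h,\chi}$ is the holonomy algebra of a non-closed Weyl structure on $\R^n$. Its space of parallel spinors of weight $w$ is isomorphic to $\Delta(\h,\chi)$.
\end{theorem}

{\bf Proof.} The first part follows from Theorem \ref{main}, Example \ref{exI} and \eqref{action}.

For the second part, start with the flat structure \eqref{metric} in which $h$ is constant and all other data are zero. We modify it over finitely many disjoint closed balls in the $x$-space, using one ball for each modification. Below, $\varphi(x)$ is a bump function supported inside the ball and equal to 1 at its centre $x_0$.
\begin{itemize}
\item Put $H_{aa}=\varphi\ell^2$ for one index $a$, where $\ell$ is one of the functions $z^i$, $y_b$, $x^b-x_0^b$ with $b\neq a$. Along the hyperplane $\ell=0$ the Christoffel symbols vanish, and the curvature is $\varphi\,(d\ell\wedge dx^a)\otimes(p^a\wedge\grad\ell)$, with no summation. For all choices of $a$ and $\ell$, the elements $p^a\wedge\grad\ell$ generate $\mathfrak{sl}(K)\ltimes(K\wedge K^\bot)$.
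\item Put $\theta=\varphi y_1dx^1$ and $H_{11}=(1-2w)\varphi y_1^2$. Here $F\not\equiv0$, and $D$ is flat.
\item For an element $A$ of a basis of $\h$, put $B_1=\varphi\,h(Az,dz)$ and $H_{11}=-4\chi(A)\varphi y_1$. By \eqref{Dx}, $D=d+\varphi A\,dx^1$, and the holonomy algebra of $D$ over this ball is $\R A$.
\end{itemize}
By \eqref{spin}, all constant spinors in $\Delta(\h,\chi)$ are parallel. The connection form of $D$ takes values in $\h$. Hence the holonomy algebra $\g$ is contained in $\g_K^{w,\h,\chi}$.

Since $\dim K\geq2$, the complement of the balls is connected, and the coordinate frame is parallel over it. So $\g$ contains the holonomy algebra of each modification. It therefore contains the ideal $\mathfrak{sl}(K)\ltimes(K\wedge K^\bot)$ and projects onto the quotient $\R\oplus\h$. Thus $\g=\g_K^{w,\h,\chi}$.

Finally, write $\Delta=\bigoplus_i\Lambda^iK^*\otimes\Delta_K$. The $\mathfrak{sl}(K)$-invariants lie in degrees $0$ and $\dim K$, and no non-zero element of the top degree is annihilated by $\Lambda^2K$. So the spinors annihilated by $\g$ lie in $\Delta_K$, and \eqref{action} finishes the proof. \qed

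\section{Einstein-Weyl structures}\label{s8}

The Einstein-Weyl equation is $\Ric^s=\frac{\scal}ng$. In the Lorentzian signature it forces the weight of a parallel spinor on a non-closed structure to be $1-\frac n4$ \cite{DG}. In higher index there are two more possibilities.

\begin{theorem}\label{EW}
Let $\psi$ be a basic parallel spinor of weight $w$ on a non-closed Einstein-Weyl manifold. Then at least one of the following holds:
\begin{itemize}
\item[\rm 1)] $w=1-\frac n4$;
\item[\rm 2)] $\Ric^s=0$ and $F\in\Lambda^2K_\psi$, so that $r\geq2$;
\item[\rm 3)] $r=s$ and $w=-\frac n4$.
\end{itemize}
\end{theorem}

{\bf Proof.} Assume that $\kappa\neq0$ and $(r,s,w)\neq(2,2,-1)$. We claim that $F\psi=\lambda\psi$ for a real function $\lambda$. By Lemma \ref{key}, only the case $(1,2,-\frac12)$ needs an argument. There Lemma \ref{ricci} gives $\scal=0$ and $XF\psi=\frac32(fX)\psi$. For $0\neq X\in K_\psi$, the identity $XF-FX=2fX$ gives $XF\psi=2(fX)\psi$. So $F\psi$ lies in the kernel $\C\psi$ of $X$, as claimed.

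Put $\mu=2\lambda/n$ and $K=K_\psi$. Lemma \ref{ricci} now gives
$$\Ric^s=\left(\kappa+\tfrac n2\right)\mu g,\qquad fX-\mu X\in K\quad\text{for all }X.$$
If $\mu\equiv0$, we obtain 2). Otherwise we work on an open set where $\mu\neq0$. The kernel of $f-\mu$ is null, since $f$ is skew-symmetric, and the image of $f-\mu$ lies in $K$. Hence $r=s=m$ and $K$ has rank $m$.

Define $\nu=d\mu-2\mu\theta$, so that $\nabla(\mu g)=\nu\otimes g$. For $Z\in K$ we have $F(Y,Z)=\mu g(Y,Z)$. Since $K$ is parallel and $dF=0$, this implies
$$(\nabla_XF)(Y,Z)=\nu(X)g(Y,Z),\qquad(\nabla_ZF)(X,Y)=\nu(Y)g(X,Z)-\nu(X)g(Y,Z).$$
For $Y,Z\in K$ the two formulas give $\nu(Z)Y=\nu(Y)Z$, so $\nu|_K=0$. Computing $\dv F=\sum_a(\nabla_{e_a}F)(e_a,\cdot)$ in a Witt frame, we get $\dv F=(m-2)\nu$.

On the other hand, by \eqref{traces} the twice contracted second Bianchi identity reads
$$2\dv\Ric^s-(d\scal-2\scal\theta)=-(n-2)\dv F .$$
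This gives $\dv F=(\kappa+m)\nu$. Hence $(\kappa+2)\nu=0$. If $\nu$ vanished on the open set, then $\theta$ would be closed there, contradicting $\mu\neq0$. Thus $\kappa=-2$, which means $w=-\frac n4$. \qed

\begin{ex}
Let $r\geq2$, $n\geq5$, and let $w$ be arbitrary. In \eqref{metric} take $k=2$, $\vartheta=0$, $B_a=0$, a constant diagonal $h$, and
$$\theta=x^2dx^1,\qquad H_{ab}dx^adx^b=(2-4w)x^2y_1(dx^1)^2+(z^1)^2c_{ab}(x)dx^adx^b .$$
By Theorem \ref{locI}, there are parallel spinors of weight $w$. A direct computation gives $\Ric^s=(m_{ab}(x)-h^{11}c_{ab})dx^adx^b$, where the functions $m_{ab}$ do not depend on the choice of $c_{ab}$. For $c_{ab}=h_{11}m_{ab}$ the structure is Einstein-Weyl. So every weight occurs in case 2).
\end{ex}

\begin{ex}
On $\R^{2m}$, $m\geq2$, consider
$$g=2dx^ady_a+2(y_adx^a)^2,\qquad\theta=y_adx^a .$$
The metric $g$ is a para-K\"ahler space form \cite{CGGV}. By \eqref{Gamma}, the forms $dx^a$ are parallel. In a Witt frame $p^a,q_a$, the connection form is thus $\theta\,(\id+p^a\wedge q_a)$ modulo $\Lambda^2K$. A constant spinor $0\neq\sigma\in\Delta_K$ is parallel of weight $-\frac n4$, and the spinors $q_a\sigma$ are parallel of weight $1-\frac n4$.

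By Lemma \ref{ricci}, the vector $\Ric^s(X)-\frac{\scal}nX$ annihilates every $q_a\sigma$, so it is zero. Since $F\sigma=-m\sigma$, the same lemma gives $\scal=-m(n-4)$. Thus case 3) occurs in every split signature, with non-zero scalar curvature if $n>4$.
\end{ex}

We finish with a comparison with the Lorentzian results. For $r=1$, Theorem \ref{locI} gives the relation between $\theta$ and $H$ found in \cite[Th.~7]{DG}. That local form does not cover types II and IV, which occur in signatures $(1,5)$ and $(1,2)$. For instance, for type II the rank of $F$ is at least 4 at some point, so $\theta$ cannot be a multiple of the differential of a function there. The six-dimensional family appears in \cite{MOP}. Theorem \ref{main} shows that there are no other Lorentzian exceptions. For $r\leq3$, and for all $r$ when $s-r\not\equiv4\pmod8$ or $w\neq1-\frac n4$, Theorems \ref{locI}--\ref{locIV} cover all non-closed Weyl structures with weighted parallel spinors. Two problems remain open: a complete local form for type III, and the list of holonomy algebras properly contained in $\g_K^{w,\h,\chi}$, or having $\dim K=1$, when $r\geq2$.

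\end{document}
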